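\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Ver}{\operatorname{Vert}}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\mathbb K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{Regularity of Symbolic Powers of $2$-Regular Algebraic Sets}
\author{Claude}
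\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a nonzero radical ideal with a $2$-linear resolution in a polynomial ring over an algebraically closed field. We prove that
\[
\reg I^{(s)}=2s\qquad\text{for every }s\ge1.
\]
This extends the formula of Ahmed and Namiq for co-chordal edge ideals to all $2$-regular algebraic sets, whose symbolic Rees algebras need not be finitely generated. The proof filters $I^{(s)}/I^s$ by weighted orders of vanishing along the singular strata. We also allow a different multiplicity on each component and bound the regularity by a weighted count of leaves in a tree. This bound contains both the formula above and the Derksen--Sidman bound for arbitrary subspace arrangements.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of any characteristic, let $V$ be a finite-dimensional vector space, and let $S=\kk[V]$ be its standard graded coordinate ring, with homogeneous maximal ideal $\m$. The Castelnuovo--Mumford regularity of a finitely generated graded module $M$ is
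\[
\reg M=\sup\{j-i:\operatorname{Tor}_i^S(M,\kk)_j\ne0\}.
\]

The regularity of the ordinary powers of a homogeneous ideal is eventually linear \cite{CHT,Kodiyalam}, and the proofs depend on the finite generation of the Rees algebra. The symbolic powers $I^{(s)}$ of a radical ideal need not form a finitely generated algebra. Exact formulas for their regularity are known mainly for monomial ideals and for ideals with a large symmetry group.

Edge ideals are the best understood case. An edge ideal has a $2$-linear resolution exactly when the graph is co-chordal \cite{Froberg}, and then all its powers have linear resolutions \cite{HHZ}. After partial results of Ficarra, Moradi, and R\"omer \cite{FMR} and others, Ahmed and Namiq \cite{AN} proved that $\reg I^{(s)}=2s$ for every co-chordal edge ideal. Minh's conjecture that $\reg I^{(s)}=\reg I^s$ for all edge ideals has since been proved by Chen and Hu \cite{ChenHu}; see also \cite{CRS,Dupont}. All these arguments use monomial bases.

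Co-chordal edge ideals are the monomial members of a much larger class. Eisenbud, Green, Hulek, and Popescu \cite{EGHP} showed that a radical ideal is $2$-regular if and only if it defines a linearly joined union of varieties of minimal degree. The components may be linear spaces, quadrics, rational normal scrolls, or cones over the Veronese surface, and they may be joined along linear subspaces in arbitrary position. In the irreducible case the powers have linear resolutions by a theorem of Bruns, Conca, and Varbaro \cite{BCV}, and the symbolic powers can be obtained by saturation. The reducible case is of a different nature. Every fat point scheme occurs in the symbolic powers of some $2$-regular subspace arrangement, and so does Nagata's counterexample to Hilbert's fourteenth problem (Example~\ref{ex:nagata}). Explicit generators for these ideals are therefore out of reach. Their regularity can nevertheless be determined.

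\begin{theorem}\label{thm:main}
Let $I\subseteq S$ be a nonzero radical ideal with a $2$-linear resolution. Then
\[
\reg I^{(s)}=2s\qquad\text{for every }s\ge1.
\]
More generally, let $\fa$ be a homogeneous ideal contained in no minimal prime of $I$, and put $J=I^s:\fa^\infty$. Then $\reg J=2s$, the ideal $J$ has a minimal generator of degree $2s$, and $\reg J/I^s\le2s-1$.
\end{theorem}

Thus Minh's equality holds for every $2$-regular algebraic set, and each symbolic power has a degree resolution in the terminology of \cite{AN}.

Our second result allows unequal multiplicities. A \emph{tree of varieties} in $V$ is a family $(Y_t)_{t\in\cT}$, indexed by the nodes of a finite tree, with the following two properties. Each $Y_t\subseteq V$ is the affine cone over a variety of minimal degree in its span; all linear subspaces are allowed. For each edge $e=tt'$, the linear spans of the two sides of $e$ meet in a subspace $\Lambda_e$ contained in $Y_t\cap Y_{t'}$. One member of the family may contain another. For $c\colon\cT\to\NN$ and a nonempty subtree $U$, put
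\[
\beta_U(c)=\sum_{t\in U}(2-\deg_Ut)\,c_t,
\]
except that $\beta_U(c)=c_t$ when $U=\{t\}$ and $Y_t$ is linear.

\begin{theorem}\label{thm:weighted}
For every tree of varieties and every $c\colon\cT\to\NN$,
\[
\reg\Bigl(\bigcap_{t\in\cT}I_{Y_t}^{(c_t)}\Bigr)\le\beta(c):=\max_U\beta_U(c).
\]
\end{theorem}

Constant multiplicities give the upper bound for $\reg I^{(s)}$ in Theorem~\ref{thm:main}. A star with center $V$ of multiplicity zero gives the theorem of Derksen and Sidman \cite{DS1,DS2} that an intersection of $m$ linear ideals is $m$-regular. The bound is attained in both situations. The expression $\beta_U$ is suggested by the weighted subtree inequality of \cite{AN}.

We outline the proofs. For each point $r$ of the cone $X$ defined by $I$, we use the valuation $v_r$ that gives weight one to tangent directions and weight two to normal directions. For edge ideals these valuations correspond to half-integral fractional vertex covers. As a tool, Theorem~\ref{thm:linear} shows that certain ideals defined by the $v_r$ are sums of products and have linear resolutions. Its proof combines the approximation method of \cite{CH,DS2} with a degeneration by inner projection. Symbolic powers need not vary flatly in such a degeneration, so they require a different argument. We pass from $I^{(s)}$ to $I^s$ by raising the required value of $v_r$ on one singular stratum at a time. This is a geometric counterpart of the filtration by fractional covers in \cite{ChenHu}. The key point is Proposition~\ref{prop:layer}: each layer is built from universal linear modules tensored with finite-dimensional vector spaces. All the unknown interpolation data lie in these vector spaces, where they do not affect the regularity. Theorem~\ref{thm:weighted} is then reduced to constant multiplicities by taking cones over branches of the tree.

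Section~\ref{sec:trees} contains the lower bound and the geometric background. The valuations are introduced in Section~\ref{sec:orders}, and Theorem~\ref{thm:linear} is proved in Section~\ref{sec:projection}. Section~\ref{sec:strata} constructs the filtration. Section~\ref{sec:proof} proves the two main theorems and gives their consequences.

\section{Symbolic powers and trees of varieties}\label{sec:trees}

We work with reduced affine cones in $V$, and $T_rX$ denotes the Zariski tangent space. By the Zariski--Nagata theorem, $I_X^{(\sigma)}$ consists of the polynomials vanishing to order at least $\sigma$ at every point of $X$. We put $I_X^{(\sigma)}=S$ for $\sigma\le0$.

\begin{lemma}\label{lem:lower}
Let $X$ be a cone that is not a linear space, and let $J\subseteq I_X^{(s)}$ be a homogeneous ideal with zero set $X$. Then $J$ has a minimal generator of degree at least $2s$.
\end{lemma}

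\begin{proof}
Choose $p,q\in X$ spanning a plane that is not contained in $X$. A binary form of degree less than $2s$ cannot have two distinct roots of multiplicity $s$. Hence all forms in $J$ of degree less than $2s$ vanish on this plane, and they cannot generate $J$.
\end{proof}

Let $Y$ be a nonlinear cone of minimal degree, with span $V_Y$ and vertex $\Ver Y=\{p:Y+\kk p=Y\}$. By the classification \cite{EH}, $Y$ is cut out in $V_Y$ by quadrics, and it is a cone with vertex $\Ver Y$ over a smooth quadric, a smooth rational normal scroll, or the Veronese surface. Thus $Y$ is smooth outside $\Ver Y$, while $T_rY=V_Y$ for $r\in\Ver Y$. If the ideal of a cone $X$ is generated in degrees at most two, then for $r,r'\in X$
\begin{equation}\label{eq:line}
r'\in T_rX\iff\kk r+\kk r'\subseteq X\iff r\in T_{r'}X.
\end{equation}

By \cite[Theorem~0.4]{EGHP}, a cone $X$ is $2$-regular if and only if it is the union of a sequence $Y_1,\dots,Y_n$ of cones of minimal degree in which each $Y_{i+1}$ meets $Y_1\cup\dots\cup Y_i$ in the intersection of their spans. This intersection is a linear space, so it lies in some $Y_j$ with $j\le i$. Joining $i+1$ to $j$ gives a tree of varieties. Conversely, any ordering of a tree of varieties with connected initial segments is such a sequence. Hence \emph{the $2$-regular cones are exactly the unions of trees of varieties}. A member contained in another one equals some adjacent $\Lambda_e$ and can be removed by contracting $e$. We may therefore take the nodes to be the irreducible components.

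\begin{lemma}\label{lem:tree}
Let $X$ be the union of a tree of varieties, and let $V_t$ be the span of $Y_t$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $r\in V_t\cap V_{t'}$, then $r\in\Lambda_e$ for all edges $e$ between $t$ and $t'$. In particular, the nodes with $r\in Y_t$ form a subtree.
\item The natural sequence $0\to\bigoplus_e\Lambda_e\to\bigoplus_tV_t\to\sum_tV_t\to0$ is exact.
\item For $r\in X$, we have $T_rX=\sum_{Y_t\ni r}T_rY_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition, and (ii) follows by removing leaves. For (iii), let $t$ be a leaf with edge $e$, and let $X'$ be the union of the other members. Write the span of $X'$ as $\Lambda_e\oplus N'$ and write $V_t=\Lambda_e\oplus N$. In $\Lambda_e\oplus N'\oplus N$, the ideal of $X$ is generated by the pullbacks of the ideals of $X'$ and $Y_t$, together with the products of a coordinate on $N'$ and a coordinate on $N$. Hence $T_rX=T_rX'+T_rY_t$ for $r\in\Lambda_e$, and (iii) follows by induction.
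\end{proof}

\section{Weighted orders of vanishing}\label{sec:orders}

In Sections~\ref{sec:orders}--\ref{sec:strata}, $X$ is a $2$-regular cone spanning $V$, and its tree is indexed by its components. The ideal $I=I_X$ is generated by quadrics, and $T_0X=V$. For $r\in X$ and $F\in S$, define
\[
v_r(F)=\operatorname{ord}_\tau F(r+\tau a+\tau^2b),\qquad a\in T_rX,\ b\in V\text{ generic}.
\]
This is a valuation. It is at least $2$ on $I$, and $v_0$ is the initial degree. If $\dim T_rX$ is constant on an irreducible locally closed set, then the condition $v_r(F)\ge j$ is closed on that set.

\begin{lemma}\label{lem:smooth}
If $F\in I^{(\sigma)}$ and $X$ is a local complete intersection at $r$, then $v_r(F)\ge2\sigma$. Conversely, if $v_r(F)\ge2\sigma$ on a dense subset of $X$, then $F\in I^{(\sigma)}$.
\end{lemma}

\begin{proof}
The first claim holds because $I^{(\sigma)}$ and $I^\sigma$ agree near $r$. For the second, suppose that $F$ has order exactly $\kappa$ along a component. Near a general point $r$ of this component, $F$ is a form of degree $\kappa$ in local equations of $X$, and some coefficient is nonzero at $r$. Taking $a=0$ shows that $v_r(F)\le2\kappa$.
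\end{proof}

Let $\cL=(L_1,\dots,L_m)$ be a possibly empty list of linear subspaces contained in $X$, with repetitions allowed. Let $Q_i$ be the ideal of $L_i$, put $Q_A=\prod_{i\in A}Q_i$ for $A\subseteq\{1,\dots,m\}$, and put $\nu(r)=\#\{i:r\notin L_i\}$. For $D\ge0$ with $D\equiv m\pmod2$, define homogeneous ideals
\begin{align*}
J_X(D,\cL)&=\sum_{2k+|A|\ge D}I^kQ_A,\\
W_X(D,\cL)&=\{F\in S:v_r(F)\ge D-\nu(r)\text{ for all }r\in X\}.
\end{align*}
Since $I\subseteq Q_i$ and $D\equiv m$, the terms with $2k+|A|=D$ suffice in the first sum. Moreover, $J_X(D,\cL)\subseteq W_X(D,\cL)\subseteq\m^D$. We will prove that the first inclusion is an equality. The following lemma is the approximation argument of \cite{CH,DS2}.

\begin{lemma}\label{lem:approx}
Let $D\ge1$, and let $J,J_1,\dots,J_m$ be homogeneous ideals with $Q_iJ_i\subseteq J\subseteq J_i$ and $\reg J_i\le D-1$, where the $Q_i$ are linear ideals with sum $\m$. Then $\reg J\le D$.
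\end{lemma}

\begin{proof}
Use induction on $\dim V$, the case $V=0$ being clear. The hypotheses persist modulo a general linear form $h$, so $\reg S/(J,h)\le D-1$. It remains to show that a form $F\in J^{\mathrm{sat}}$ of degree at least $D$ lies in $J$. The bound modulo $h$ gives $F\equiv hF_1\pmod J$ for some form $F_1$, and $F_1\in J^{\mathrm{sat}}\subseteq J_i^{\mathrm{sat}}$. Since $\deg F_1\ge D-1$, we have $F_1\in J_i$ for every $i$. Thus $hF_1\in\sum_iQ_iF_1\subseteq J$.
\end{proof}

\begin{lemma}\label{lem:hyperplane}
Let $p\in X$ lie in every $L_i$, and suppose that $X+\kk p\ne X$. Then there are a component $Y$ and a linear form $x$ that vanishes on the other components and on every $L_i$, but not on $Y$. If $Y$ is nonlinear, $x$ can be chosen to vanish on the tangent space of $Y$ at some smooth point.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tree}(ii), a linear form on $V_Y$ that vanishes on the spaces $\Lambda_e$ adjacent to $Y$ extends by zero to the other components.

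Suppose that some component misses $p$. Then some leaf $Y$ misses $p$, and every $L_i$ lies in another component. Let $e$ be the edge at $Y$. If $Y$ is linear, choose a nonzero form on $Y$ vanishing on $\Lambda_e$. Otherwise choose a smooth point $p'$ of $Y$, with $p'\in\Lambda_e$ unless $\Lambda_e\subseteq\Ver Y$. Then $\Lambda_e\subseteq T_{p'}Y\ne V_Y$, and we take a nonzero form vanishing on $T_{p'}Y$.

If every component contains $p$, some nonlinear component $Y$ has $p\notin\Ver Y$. All adjacent spaces $\Lambda_e$, and all $L_i$ contained in $Y$, pass through $p$ and hence lie in $T_pY$. Take a nonzero form on $V_Y$ vanishing on $T_pY$.
\end{proof}

\section{Inner projections and linear resolutions}\label{sec:projection}

Let $Y$ be a nonlinear component and $x$ a linear form with the properties in Lemma~\ref{lem:hyperplane}. The hyperplane $H=\ker x$ contains $\Ver Y$. Choose a general point $q\in Y$ with $x(q)=1$, and let $\pi\colon V\to H$ be the projection along $q$. Write $S=S'[x]$, where $S'=\pi^*\kk[H]$, and let $\ini F$ be the term of $F$ of highest degree in $x$. Put
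\[
Y'=\overline{\pi(Y)},\qquad E=T_qY\cap H,\qquad Y_0=Y'\cup T_qY,
\]
and let $X_0$ be obtained from $X$ by replacing $Y$ with $Y_0$.

A general inner projection takes a smooth quadric to a linear space and the Veronese surface to the smooth cubic scroll. It takes the scroll $S(a_1,\dots,a_n)$ with $a_1\le\dots\le a_n$ to $S(a_1,\dots,a_{n-1},a_n-1)$, since it replaces $\bigoplus\mathcal O_{\PP^1}(a_i)$ by the kernel of a general map to a skyscraper sheaf of length one. Thus $Y'$ has minimal degree, $\dim Y'=\dim Y$, and $\deg Y'=\deg Y-1$. Moreover, $Y'$ is smooth outside $\Ver Y$ unless $Y$ is a cone over a Segre variety $\PP^1\times\PP^{n-1}$ with $n\ge3$.

The linear space $E$ is a divisor in $Y'$, and $Y\cap H\subseteq Y'$. Replacing $Y$ by $Y'$ and attaching the leaf $T_qY$ along $E$ gives a tree of varieties. Hence $X_0$ is $2$-regular, spans $V$, and contains every $L_i$. For the algebra of inner projections in general, see \cite{HanKwak}.

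\begin{proposition}\label{prop:degeneration}
We have $I_{X_0}\subseteq\ini I$ and $\ini W_X(D,\cL)\subseteq W_{X_0}(D,\cL)$.
\end{proposition}

\begin{proof}
A quadric in $I_{X_0}$ has the form $x\ell+g$ with $\ell,g\in S'$. Restriction to $H$ shows that $g$ vanishes on $\pi(X)$ and on $E$. Hence $g\in I$, and $\ell$ vanishes on $T_qY=T_qX$. So $\ell$ is the differential at $q$ of a quadric $x\ell+g'\in I$. Both $g$ and $x\ell$ therefore lie in $\ini I$, which proves the first inclusion.

For $\eps\ne0$, let $\gamma_\eps$ fix $H$ pointwise and multiply $q$ by $\eps$. Put $X_\eps=\gamma_\eps X$ and $Y_\eps=\gamma_\eps Y$. Let $F\in W_X(D,\cL)$ be a form of degree $n_0$ in $x$. Then $F_\eps=\eps^{n_0}F\circ\gamma_\eps^{-1}$ lies in $W_{X_\eps}(D,\cL)$ and specializes to $\ini F$ at $\eps=0$. We must show that
\begin{equation}\label{eq:goal}
v_r(\ini F)\ge D-\nu(r)\qquad(r\in X_0),
\end{equation}
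where $v_r$ is taken with respect to $X_0$.

Put $\sigma=(D-m)/2$. By Lemma~\ref{lem:smooth}, $F_\eps$ vanishes to order $\sigma$ along $X_\eps$. The limit of $Y_\eps$ contains $Y'$. It also contains $T_qY$, because $Y_\eps$ is the dilation of $Y$ by $\eps^{-1}$ about the line $\kk q$. Hence $\ini F\in I_{X_0}^{(\sigma)}$. This proves \eqref{eq:goal} whenever $\nu(r)=m$ and $X_0$ is a local complete intersection at $r$. In particular it holds for $r\notin H$.

At any $r$, inequality \eqref{eq:goal} also holds if a general pair $(r,a)$ with $a\in T_rX_0$ is a limit, as $\eps\to0$, of pairs $(r',a')$ with $r'\in X_\eps$, $a'\in T_{r'}X_\eps$, and $\nu(r')\le\nu(r)$. For $r\in H\setminus Y'$ we may use constant pairs. So assume that $r\in Y'$.

Let $\mathcal F$ be the finite set of intersections of the spaces $\Lambda_e$, the $L_i$, and the vertices of the nonlinear components of $X$. By \eqref{eq:line} and the generality of $q$,
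\begin{equation}\label{eq:general}
Z\in\mathcal F,\quad Z\subseteq Y,\quad Z\not\subseteq\Ver Y\quad\Longrightarrow\quad Z\not\subseteq T_qY.
\end{equation}
Call $r$ \emph{special} if it lies in some $L_i$ or in a component of $X$ other than $Y$. In that case let $Z$ be the smallest member of $\mathcal F$ containing $r$. Then $Z\subseteq Y\cap H$ and $\nu\le\nu(r)$ on $Z$. The other components through $r$ contain $Z$, and their tangent spaces form vector bundles on $Z$ near $r$. By Lemma~\ref{lem:tree}(iii), it now suffices to obtain a general $a\in T_rY_0$ as a limit of tangent vectors to $Y_\eps$ at points tending to $r$, with these points in $Z$ if $r$ is special.

Let the quadrics $x\ell_i+g_i$ generate the ideal of $Y$ in $V_Y$. The $\ell_i$ cut out $E$ in $V_Y\cap H$. The inverse of $\pi|_Y$ is $h\mapsto h+\psi(h)q$, where $\ell_i\psi=-g_i$ on $Y'$. So $\psi$ is regular on $Y'\setminus E$ and vanishes on $(Y\cap H)\setminus E$. For $h\in Y'\setminus E$ and $a'\in T_hY'$,
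\begin{equation}\label{eq:graph}
a'+\eps\,d\psi_h(a')\,q\ \text{ is tangent to }Y_\eps\text{ at }h+\eps\psi(h)q.
\end{equation}
This settles the case $r\notin E$. If $r\in\Ver Y$, then $T_rY_\eps=V_Y$ and constant pairs suffice. Two cases remain.

\emph{Case 1: $r\in E\setminus\Ver Y$ and $Y'$ is smooth at $r$.} If $r$ is not special, then $\nu(r)=m$, and near $r$ the set $X_0$ is a divisor in the smooth variety $Y'+\kk q$. This case was treated above. Suppose that $r$ is special. One of the $\ell_i$, say $\ell$, is a local equation of $E$ in $Y'$ at $r$. Let $g$ be the corresponding $g_i$. Since $g_i=(\ell_i/\ell)g$ on $Y'$, the function $g$ defines the scheme $Y\cap H$ in $Y'$ near $r$. By \eqref{eq:line}, $q\in T_rY$, so $H$ meets $Y$ transversally at the smooth point $r$. It follows that $dg_r$ is nonzero on $T_rY'$.

A general vector in $T_rY_0$ is $a'+\alpha q$, where $a'\in T_rY'$, $dg_r(a')\ne0$, and $\alpha\ne0$. By \eqref{eq:general}, there is $z\in Z$ with $\ell(z)\ne0$. Put $r(u)=r+uz$, and extend $a'$ to a regular family $a'(u)\in T_{r(u)}Y'$ near $u=0$. Since $g$ vanishes on $Z$,
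\[
d\psi_{r(u)}(a'(u))=-\frac{dg_{r(u)}(a'(u))}{u\,\ell(z)}.
\]
Set $\eps(u)=\alpha/d\psi_{r(u)}(a'(u))$. Then $\eps(u)\to0$ as $u\to0$, and \eqref{eq:graph} shows that $a'(u)+\alpha q$ is tangent to $Y_{\eps(u)}$ at $r(u)$, as required.

\emph{Case 2: $r\notin\Ver Y$ and $Y'$ is singular at $r$.} Here $Y$ is the product of $\Ver Y$ and the variety of $2\times n$ matrices of rank at most one. As $x$ vanishes on a tangent space, it is a decomposable functional. We may thus choose coordinates with $x=x_{11}$ and $q=E_{11}$. Then $Y'$ is defined by $x_{11}$ and the minors of the last $n-1$ columns, so $r\in\kappa E_{21}+\Ver Y$ with $\kappa\ne0$.

The set $Y\cap H$ is the union of the space $\Phi$ where the first row vanishes and the space where the first column vanishes. The space $\Phi$ depends only on $x$, and $E_{21}$ is a general direction in $\Phi/\Ver Y$. If $r$ is special, it follows that $Z\subseteq\Phi$ and, by generality, that $Z+\Ver Y=\Phi$. Otherwise put $Z=\Phi$. Given $a\in V_Y$ with $a_{11}\ne0$, choose $z\in Z$ whose second row is $(\kappa/a_{11})(0,a_{12},\dots,a_{1n})$. The first row of $\gamma_\eps^{-1}a$ is proportional to the second row of $r+\eps z$. Hence $a$ is tangent to $Y_\eps$ at $r+\eps z\in Z$, and the proof is complete.
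\end{proof}

The next theorem is the input for our filtration. With the empty list it says that $I^s$ has a linear resolution, as shown in \cite{HHZ} for monomial ideals and in \cite{BCV} for prime ideals. For $X=V$ it concerns products of linear ideals, as in \cite{BTX,CH}.

\begin{theorem}\label{thm:linear}
If $D\ge0$ and $D\equiv m\pmod2$, then $W_X(D,\cL)=J_X(D,\cL)$, and this ideal has regularity at most $D$.
\end{theorem}

\begin{proof}
Write $W$ and $J$ for the two ideals. We use lexicographic induction on the triple
\[
\Bigl(\dim V,\ \sum_t(\deg Y_t-1),\ D\Bigr).
\]
The cases $V=0$ and $D=0$ are immediate.

Suppose that $m\ge1$ and $\bigcap_iL_i=0$. Let $J_i$ be the ideal for $D-1$ and the list with $L_i$ omitted. By induction $\reg J_i\le D-1$ and $W\subseteq J_i$, while $Q_iJ_i\subseteq J$ by definition. Lemma~\ref{lem:approx} gives $\reg J\le D$, so $J$ is saturated in degrees at least $D$. Since $\m W\subseteq J$ and $W\subseteq\m^D$, we get $W=J$.

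Otherwise some nonzero $p\in X$ lies in every $L_i$. If $X+\kk p=X$, both ideals are invariant under translation by $\kk p$. They are then extended from the corresponding ideals on $V/\kk p$, and induction applies. So we may choose $Y$ and $x$ as in Lemma~\ref{lem:hyperplane}.

If $Y$ is nonlinear, induction applies to $X_0$. Since $x\in Q_i$, we have $\ini Q_i=Q_i$. Proposition~\ref{prop:degeneration} gives
\[
J_{X_0}(D,\cL)\subseteq\ini J\subseteq\ini W\subseteq W_{X_0}(D,\cL)=J_{X_0}(D,\cL).
\]
Comparing Hilbert functions gives $J=W$, and $\reg J\le\reg\ini J\le D$.

Finally, let $Y$ be linear. Put $H=\ker x$, choose $q\in Y\setminus H$, and write $S=S'[x]$ using the projection along $q$. This projection maps $X$ onto $X\cap H$, which is $2$-regular and spans $H$. By induction, $J'=J_{X\cap H}(D,\cL)$ equals $W_{X\cap H}(D,\cL)$. We have $J'S\subseteq J$, and restriction to $H$ maps $W$ into $J'$. Thus $J$ and $W$ both restrict onto $J'$.

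Let $\cL'$ be $\cL$ with $Y$ appended. We have $v_r(x)=2$ for $r\notin Y$ and $v_r(x)\le1$ for $r\in Y$. Therefore
\[
W:x\subseteq W_X(D-1,\cL')=J_X(D-1,\cL').
\]
The last ideal is a sum of terms $I^kQ_AI_Y$ with $2k+|A|=D-2$ and terms $I^kQ_A$ with $2k+|A|=D-1$. Multiplication by $x$ takes the former into $J$ because $xI_Y\subseteq I$. In the latter, parity forces $A$ to omit some index $i$, and $x\in Q_i$. Hence $W:x=J:x=J_X(D-1,\cL')$. It follows that $W=J$, and the exact sequence
\[
0\longrightarrow(J:x)(-1)\longrightarrow J\longrightarrow J'\longrightarrow0
\]
gives $\reg J\le D$.
\end{proof}

For a linear subspace $Z\subseteq X$ with ideal $P$, put $W_Z(j)=\{F:v_r(F)\ge j\text{ for all }r\in Z\}$. Apply the theorem to the empty list and to the list of $j$ copies of $Z$. We obtain
\begin{gather}
I^s=\{F:v_r(F)\ge2s\text{ for all }r\in X\},\qquad\reg I^s\le2s,\label{eq:ordinary}\\
W_Z(j)=\sum_{2k+d=j}I^kP^d,\qquad\reg W_Z(j)\le j.\label{eq:WZ}
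\end{gather}

\section{Singular strata and linear filtrations}\label{sec:strata}

Assume that $X\ne V$. Let $\cZ$ consist of $0$ and all intersections of the spaces $\Lambda_e$ and the vertices of nonlinear components. For $Z\in\cZ$, let $Z^\circ$ be the complement in $Z$ of the smaller members of $\cZ$. The strata $Z^\circ$ partition the singular locus of $X$. A point of $Z^\circ$ lies in a component, or in the vertex of a nonlinear component, exactly when $Z$ does.

Let $B$ be either $X$ or a member of $\cZ$. A \emph{weight} on $B$ is a function $\varphi\colon B\to\NN$ with a constant value $\varphi(Z)$ on each stratum $Z^\circ\subseteq B$, such that $Z\subseteq Z'$ implies $\varphi(Z)\le\varphi(Z')$. When $B=X$, we also require that $\varphi$ has a constant even value $2s$ on the smooth locus and that $\varphi\le2s$. On an irreducible subvariety of $B$, a weight attains its maximum at the general point. Put
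\[
W(\varphi)=\{F\in S:v_r(F)\ge\varphi(r)\text{ for all }r\in B\}.
\]

Fix $Z\in\cZ$. The components containing $Z$ form a subtree $\cT_Z$. Call $Y\in\cT_Z$ \emph{moving} if it is nonlinear and $Z\not\subseteq\Ver Y$, and \emph{fixed} otherwise. For a fixed component put $C_Y=V_Y$. For a moving component, let $C_Y$ be the sum of $Z$ and the spaces $\Lambda_e$ for the edges of $\cT_Z$ at $Y$, and choose a splitting $V_Y=C_Y\oplus N_Y$. For each edge $e$ leaving $\cT_Z$, write the span of the branch beyond $e$ as $\Lambda_e\oplus N_e$. With $C=\sum_YC_Y$, Lemma~\ref{lem:tree} gives, for $r\in Z^\circ$,
\begin{equation}\label{eq:split}
V=C\oplus\bigoplus_YN_Y\oplus\bigoplus_eN_e,\qquad
T_rX=C\oplus\bigoplus_YN_Y(r),
\end{equation}
where $Y$ runs over the moving components and $N_Y(r)=N_Y\cap T_rY$. We have $C\cap V_Y=C_Y$, and $C$ contains every member of $\cZ$ that contains $Z$.

Call a linear map $\theta\colon V\to T_rX$ \emph{admissible} if it is the identity on $C$, maps each $N_Y$ into $N_Y(r)$, and vanishes on each $N_e$. Admissible maps turn initial forms at $r$ into global forms that still satisfy vanishing conditions on $X$.

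\begin{lemma}\label{lem:transfer}
Let $r\in Z^\circ$, and suppose that $F\in S$ satisfies
\[
F(r+\tau a+\tau^2b)=\tau^dg(a)+O(\tau^{d+1})\qquad(a\in T_rX,\ b\in V).
\]
Let $\theta$ be admissible, and let $r'\in X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $r'\in C$, then $r+\kk r'\subseteq X$ and $v_{r'}(g\circ\theta)\ge v_{r+\tau r'}(F)$ for general $\tau$.
\item If $r'\notin C$ and $F\in I^{(\sigma)}$, then $v_{r'}(g\circ\theta)\ge2\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The line lies in $X$ by \eqref{eq:line}. If $r'$ lies in the branch beyond an edge $e$ at $Y\in\cT_Z$, then $r'\in\Lambda_e$. The map $\theta$ takes the span of this branch to $\theta(\Lambda_e)\subseteq\theta(T_{r'}Y)$. Hence $\theta(T_{r'}X)$ is the sum of the spaces $\theta(T_{r'}Y)$ over the $Y\in\cT_Z$ containing $r'$. Each such $Y$ contains $r+\kk r'$, since $r'\in C_Y\subseteq T_rY$. If $Y$ is fixed, then $\theta(T_{r'}Y)=T_{r+\tau r'}Y$ for $\tau\ne0$. If $Y$ is moving, then it is smooth at $r$ and $\theta(T_{r'}Y)\subseteq T_rY$. Thus every $a\in\theta(T_{r'}X)$ is the value at $\tau=0$ of a regular family $a(\tau)\in T_{r+\tau r'}X$.

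Let $w$ be the general value of $v_{r+\tau r'}(F)$. For $a_2\in T_rX$, the series
\[
F\bigl(r+\tau r'+u\tau a(\tau)+u^2\tau a_2\bigr)
\]
is divisible by $u^w$. Its coefficient of $\tau^d$ is $g(r'+ua+u^2a_2)$. Since $\theta(r')=r'$, this proves (i).

(ii) The subtree of components through $r'$ contains no edge of $\cT_Z$. It is therefore contained in the union of one node $Y\in\cT_Z$ and the branches leaving $\cT_Z$ at $Y$. If $Y$ is moving, put $M=T_rY$. If $Y$ is fixed, then $r'\notin Y$, so the subtree lies beyond a single edge $e$; put $M=\Lambda_e$. In both cases $\theta$ maps $r'$ and $T_{r'}X$ into the linear space $M$.

For each $r''\in M$ there is a formal arc $r+\tau r''+\tau^2b(\tau)$ in $Y$. For $a\in T_rX$, the series $F(r+\tau(r''+ua)+\tau^2b(\tau))$ is divisible by $u^\sigma$, and hence so is its coefficient $g(r''+ua)$. Thus $g$ vanishes to order $\sigma$ along $M$. For $a\in T_{r'}X$, the point $\theta(r'+\tau a+\tau^2b)$ differs from a point of $M$ by $\tau^2\theta(b)$, which proves (ii).
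\end{proof}

For $F\in W_Z(j)$, let $\iota_Z(F)$ be the coefficient of $\tau^j$ in $F(r+\tau a+\tau^2b)$. We regard it as a function of $r\in Z^\circ$, $a\in T_rX$, and $b\in V$. The map $\iota_Z$ is $S$-linear when $S$ acts on such functions by evaluation at $r$, and it preserves total degree. Its kernel is defined by the condition $v_r\ge j+1$ on $Z^\circ$. We filter its image by the degree in $b$.

For $k\ge0$ and a multidegree $\alpha=(\alpha_Y)$ indexed by the moving components, let $R^Z_{k,\alpha}$ be the $S$-module generated by the functions
\[
(df_1)_r(b)\cdots(df_k)_r(b)\,\mu(a),
\]
where $f_1,\dots,f_k\in I_2$ and $\mu$ is a monomial of multidegree $\alpha$ in coordinates on the spaces $N_Y$. These generators have degree $2k+|\alpha|$. By \eqref{eq:split}, the module generated by the products of $k$ factors $df_r(b)$ and $j-2k$ factors $\ell(a)$, with $f\in I_2$ and $\ell\in P_1$, is
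\[
\cN_k=\bigoplus_\alpha\kk[C/Z]_{j-2k-|\alpha|}\otimes_\kk R^Z_{k,\alpha}.
\]

\begin{lemma}\label{lem:image}
The module $\iota_Z(W_Z(j))$ is isomorphic to $\bigoplus_k\cN_k$. If one of its elements has degree $k$ in $b$, then its leading part in $b$ lies in $\cN_k$.
\end{lemma}

\begin{proof}
Choose a complement of $Z$ and write $v=v_0+v_1$ with $v_0\in Z$. A quadric $f\in I$ is congruent modulo $P^2$ to the form $f^\flat(v)=df_{v_0}(v_1)$. By \eqref{eq:WZ}, the ideal $W_Z(j)$ is generated by the products of $k$ forms $f^\flat$ and $j-2k$ forms $\ell\in P_1$. The initial form of $\ell$ is $\ell(a)$, and that of $f^\flat$ is $df_r(b)+df_{a_0}(a_1)$.

The tangent spaces form a vector bundle on $Z^\circ$, so $a_1\in T_rX$ extends to a family $a_1-ub'+O(u^2)$ of vectors tangent to $X$ at $r+ua_0$. Differentiating the tangency condition gives $df_{a_0}(a_1)=df_r(b')$ for all $f\in I_2$, with $b'$ independent of $f$. Thus the substitution $b\mapsto b+b'$ maps $\bigoplus_k\cN_k$ isomorphically onto $\iota_Z(W_Z(j))$, and it preserves leading parts in $b$.
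\end{proof}

\begin{proposition}\label{prop:layer}
Let $\varphi$ be a weight on $B\supseteq Z$ that equals $j$ at every point of $Z$. Then there are subspaces $A_{k,\alpha}\subseteq\kk[C/Z]_{j-2k-|\alpha|}$ such that
\[
\operatorname{gr}\iota_Z(W(\varphi))=\bigoplus_{k,\alpha}A_{k,\alpha}\otimes_\kk R^Z_{k,\alpha}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal A_k$ be the ideal of polynomials $G$ with $v_{r'}(G)\ge\varphi(r')-2k$ for all $r'\in B$. We regard functions on the summands in \eqref{eq:split} as functions on $V$. Define $A_{k,\alpha}$ to be the space of $h\in\kk[C/Z]_{j-2k-|\alpha|}$ such that $h\mu\in\mathcal A_k$ for every monomial $\mu$ of multidegree $\alpha$. For such $h$ and $\mu$, and for $f_1,\dots,f_k\in I_2$, we have $f_1\cdots f_kh\mu\in W(\varphi)$. This gives the inclusion $\supseteq$.

Conversely, let $F\in W(\varphi)$, and let $\Theta\in\cN_k$ be the leading part of $\iota_Z(F)$. Fix $r\in Z^\circ$ and $b_0\in V$, and put $g(a)=\Theta(r,a,b_0)$. Define divided derivatives by $F(v+ub_0)=\sum_iu^iF^{[i]}(v)$. For every $r'$ we have
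\[
F\bigl(r'+\tau a+\tau^2(b+ub_0)\bigr)=\sum_iu^i\tau^{2i}F^{[i]}(r'+\tau a+\tau^2b).
\]
This shows that $F^{[k]}\in\mathcal A_k$. At $r'=r$ it also shows that $F^{[k]}$ and $g$ satisfy the hypothesis of Lemma~\ref{lem:transfer} with $d=j-2k$.

We claim that $g\circ\theta\in\mathcal A_k$ for every admissible $\theta$. If $r'\in B\cap C$, then $\kk r+\kk r'\subseteq B$. The value of $\varphi$ at a general point $r+\tau r'$ is its maximum on this subspace, and so is at least $\varphi(r')$. Lemma~\ref{lem:transfer}(i) gives the required inequality at $r'$. If $r'\in B\setminus C$, then $B=X$, and $F^{[k]}\in I^{(s-k)}$ by Lemma~\ref{lem:smooth}. Lemma~\ref{lem:transfer}(ii) gives $v_{r'}(g\circ\theta)\ge2s-2k\ge\varphi(r')-2k$. This proves the claim.

Choose coordinates $z$ on the spaces $N_Y(r)$ and write $g=\sum_\lambda h_\lambda z^\lambda$ with $h_\lambda\in\kk[C/Z]$. Let $\alpha(\lambda)$ be the multidegree of $z^\lambda$. For linear forms $\ell_Y$ on $N_Y$ and vectors $w_Y\in N_Y(r)$, take $\theta(y)=\ell_Y(y)w_Y$ on $N_Y$. Then
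\[
g\circ\theta=\sum_\lambda z^\lambda(w)\,h_\lambda\prod_Y\ell_Y^{\alpha(\lambda)_Y}.
\]
Varying $w$, we find that each $h_\lambda\prod_Y\ell_Y^{\alpha(\lambda)_Y}$ lies in $\mathcal A_k$. Given $r'\in B$, choose every $\ell_Y$ so as to minimize $v_{r'}(\ell_Y)$. We conclude that $v_{r'}(h_\lambda\mu)\ge\varphi(r')-2k$ for every monomial $\mu$ of multidegree $\alpha(\lambda)$. Thus $h_\lambda\in A_{k,\alpha(\lambda)}$.

The spaces $A_{k,\alpha}$ do not depend on $r$ or $b_0$. Extend a basis of $A_{k,\alpha}$ to a basis of $\kk[C/Z]_{j-2k-|\alpha|}$. In the expansion of $\Theta$, the coefficients in $R^Z_{k,\alpha}$ of the added basis elements vanish at every $(r,a,b_0)$, so they are zero. Hence $\Theta\in\bigoplus_\alpha A_{k,\alpha}\otimes R^Z_{k,\alpha}$.
\end{proof}

\begin{lemma}\label{lem:universal}
We have $\reg R^Z_{k,\alpha}\le2k+|\alpha|$. Consequently, $\reg\iota_Z(W(\varphi))\le j$ in Proposition~\ref{prop:layer}.
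\end{lemma}

\begin{proof}
The second assertion for $Z$ follows from the first, since $A_{k,\alpha}$ lies in degree $j-2k-|\alpha|$. We prove the first by induction on $\dim Z$. Put $j=2k+|\alpha|$ and $B=Z$. Starting from the constant weight $j$, raise the value to $j+1$ on one stratum at a time, taking larger members of $\cZ$ before smaller ones. This gives a chain
\[
W_Z(j)=W^0\supseteq W^1\supseteq\dots\supseteq W^n=W_Z(j+1).
\]
The first quotient is $\iota_Z(W_Z(j))$. Every later quotient has the form $\iota_{Z'}(W(\varphi))$, where $Z'\subsetneq Z$ and $\varphi=j$ on $Z'$. By induction it has regularity at most $j$. Now \eqref{eq:WZ} gives $\reg W^1\le j+1$, and then
\[
\reg W^0/W^1\le\max\{\reg W^0,\reg W^1-1\}\le j.
\]
By Lemma~\ref{lem:image}, $R^Z_{k,\alpha}$ is a direct summand of $W^0/W^1$.
\end{proof}

\begin{theorem}\label{thm:filtration}
Let $\varphi$ be a weight on $X$ with value $2s$ on the smooth locus. Then $W(\varphi)/I^s$ has a finite filtration in which every nonzero quotient has a $j$-linear resolution for some $j\le2s-1$. In particular,
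\[
\reg W(\varphi)/I^s\le2s-1\qquad\text{and}\qquad\reg W(\varphi)\le2s.
\]
\end{theorem}

\begin{proof}
If $\varphi$ is constant, then $W(\varphi)=I^s$ by \eqref{eq:ordinary}. Otherwise let $j<2s$ be the minimum of $\varphi$, and choose $Z\in\cZ$ maximal with $\varphi(Z)=j$. Then $\varphi=j$ on $Z$, and raising the value on $Z^\circ$ to $j+1$ gives another weight $\varphi'$. The quotient $W(\varphi)/W(\varphi')$ is $\iota_Z(W(\varphi))$. It vanishes in degrees below $j$ because $\varphi(0)=j$, and it has regularity at most $j$ by Lemma~\ref{lem:universal}. Repeating this step, we reach the constant weight $2s$. The last inequality follows from $\reg I^s\le2s$.
\end{proof}

\section{Proofs of the main theorems and consequences}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cone $X$ defined by $I$ is $2$-regular, spans $V$, and is not linear. The minimum of $v_r$ on $\fa$ is zero outside the zero set $V(\fa)$ and positive on it. So \eqref{eq:ordinary} gives
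\[
J=I^s:\fa^\infty=\{F:v_r(F)\ge2s\text{ for all }r\in X\setminus V(\fa)\}.
\]
The condition $v_r(F)\ge2s$ is closed on each stratum and on the smooth locus. Hence $J=W(\varphi)$, where $\varphi(Z)=0$ if $Z\subseteq V(\fa)$, and $\varphi=2s$ elsewhere. By Lemma~\ref{lem:smooth}, $J\subseteq I^{(s)}$, with equality when $\fa$ is the ideal of the singular locus. Theorem~\ref{thm:filtration} gives $\reg J\le2s$ and $\reg J/I^s\le2s-1$. Lemma~\ref{lem:lower} provides a minimal generator of degree at least $2s$. Its degree is therefore exactly $2s$, and $\reg J=2s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Put $J_c=\bigcap_tI_{Y_t}^{(c_t)}$ and $M=\max_tc_t$. We prove that $\reg S/J_c\le\beta(c)-1$ by lexicographic induction on $\bigl(|\cT|,\sum_t(M-c_t)\bigr)$, for all $V$ at once.

Suppose that $c$ is constant, with value $s\ge1$; the case $s=0$ is trivial. Then $J_c=I_X^{(s)}$ for $X=\bigcup_tY_t$. If $X$ is linear, then $\reg S/J_c=s-1$. Otherwise $\beta(c)=2s$. Write $S=S'[w_1,\dots,w_l]$, where the $w_i$ cut out the span of $X$, and let $I'\subseteq S'$ be the ideal of $X$ in its span. As an $S'$-module, $S/J_c$ is a finite direct sum of modules $(S'/I'^{(s-i)})(-i)$ with $0\le i<s$. Theorem~\ref{thm:main} gives $\reg S/J_c\le2s-1$.

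Now suppose that $c$ is not constant. Let $\cT_0$ be a connected component of $\{t:c_t<M\}$, and let $\cT_1,\dots,\cT_h$ be the connected components of its complement in $\cT$. Each $\cT_i$ is joined to $\cT_0$ by one edge, whose endpoint $t_i\in\cT_i$ has multiplicity $M$. In $\widetilde V=V\oplus\kk e_1\oplus\dots\oplus\kk e_h$, define a tree of varieties and multiplicities by
\[
(\widetilde Y_t,\widetilde c_t)=
\begin{cases}
(Y_t,\ c_t+h),&t\in\cT_0,\\
(Y_t+\kk e_i,\ c_t+h-1),&t\in\cT_i,\ i\ge1.
\end{cases}
\]
Let $\widetilde J\subseteq\widetilde S=S[y_1,\dots,y_h]$ be the corresponding ideal. The sum $\sum_t(\max\widetilde c-\widetilde c_t)$ has decreased by $|\cT_0|$, so induction applies to $\widetilde J$. It also applies to $J_i=\bigcap_{t\in\cT_i}I_{Y_t}^{(c_t)}$ for $i\ge1$, and gives $\reg S/J_i\le\beta(c)-1$.

The module $\widetilde S/\widetilde J$ is multigraded in $y$. Its component of multidegree $\mathbf1=(1,\dots,1)$ is $S/J_c$. After inverting $y_i$ this component becomes $S/J_i$, and after inverting two different $y_i$ it becomes zero. In multidegree $\mathbf1$, the \v Cech complex on $y_1,\dots,y_h$ is therefore $S/J_c\to\bigoplus_iS/J_i$. We obtain exact sequences
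\[
H^l_{\widetilde\m}(\widetilde S/\widetilde J)_{(n,\mathbf1)}\longrightarrow H^l_\m(S/J_c)_n\longrightarrow\bigoplus_{i=1}^hH^l_\m(S/J_i)_n,
\]
and hence
\[
\reg S/J_c\le\max\{\beta(\widetilde c)-1-h,\ \beta(c)-1\}.
\]
It remains to prove that $\beta_U(\widetilde c)-h\le\beta(c)$ for every subtree $U$.

This is clear if $U$ is a single node with $Y_t$ linear. For any other $U$, attaching a path from $t\in U$ to a new node $t'$ changes $\beta_U(c)$ by $c_{t'}-c_t$. Moreover, for a nonempty subtree $U'\subseteq U$, the sum $\sum_{t\in U'}(2-\deg_Ut)$ equals $2$ minus the number of edges of $U$ leaving $U'$.

Suppose that $U$ meets $\cT_0$ and contains exactly $h'$ of the nodes $t_i$. Then
\[
\beta_U(\widetilde c)-h=\beta_U(c)+2(h-1)+(2-h')-h=\beta_U(c)+h-h'.
\]
Attach the missing $h-h'$ nodes $t_i$ one at a time. Each new path starts in $\cT_0$, so it increases $\beta_U(c)$ by at least one. Thus $\beta_U(c)+h-h'\le\beta(c)$.

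Finally, suppose that $U\subseteq\cT_i$ with $i\ge1$. Then $\beta_U(\widetilde c)-h=\beta_U(c)+h-2$, and we may assume that $h\ge2$. Attaching a path to some $t_{i'}$ with $i'\ne i$ does not decrease $\beta_U(c)$. The enlarged subtree meets $\cT_0$ and contains exactly two of the nodes $t_1,\dots,t_h$. The previous paragraph now gives $\beta_U(c)+h-2\le\beta(c)$.
\end{proof}

\begin{corollary}\label{cor:fat}
Let $X$ be a $2$-regular cone, and let $Q_1,\dots,Q_m$ be the ideals of arbitrary linear subspaces contained in $X$. For all $s,e_1,\dots,e_m\ge0$,
\[
\reg\bigl(I_X^{(s)}\cap Q_1^{s+e_1}\cap\dots\cap Q_m^{s+e_m}\bigr)\le2s+e_1+\dots+e_m.
\]
\end{corollary}

\begin{proof}
Attach each subspace as a leaf to a component containing it. Give this leaf multiplicity $s+e_i$, give the components multiplicity $s$, and apply Theorem~\ref{thm:weighted}.
\end{proof}

For $X=V$ and $s=0$ this is the Derksen--Sidman bound, which is attained by distinct lines in a plane.

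\begin{remark}
Symbolic powers of squarefree monomial ideals commute with extension of the field, so Theorem~\ref{thm:main} contains the main theorem of \cite{AN} over every field. The assumption that $I$ is radical cannot be omitted from the statement about $I^s:\fa^\infty$, even for $\fa=S$. Conca \cite{Conca} found that the ideal $(a^2,ab,ac,ad,b^2,ae+bd,d^2)$ has regularity $2$, while its square has regularity $5$ in characteristic zero.
\end{remark}

\begin{example}\label{ex:nagata}
Let $L_1,\dots,L_m$ be proper subspaces of $\kk^n$, with ideals $Q_i$. In $\kk^n\oplus\kk e_1\oplus\dots\oplus\kk e_m$, the arrangement
\[
X=\kk^n\cup(L_1+\kk e_1)\cup\dots\cup(L_m+\kk e_m)
\]
is $2$-regular. Grade $I_X^{(s)}$ by the exponents $\alpha\in\NN^m$ of the new variables. Its component of multidegree $\alpha$ is zero if $|\alpha|<s$, and it is $\bigcap_iQ_i^{\alpha_i}$ if $|\alpha|=s$. Thus every fat point ideal occurs as such a component, and $\bigoplus_\alpha\bigcap_iQ_i^{\alpha_i}$ is a quotient of the symbolic Rees algebra of $I_X$. For sixteen very general lines in $\mathbb C^3$, this quotient is not finitely generated \cite{Nagata}. Hence neither is the symbolic Rees algebra of $I_X$. Theorem~\ref{thm:main} still gives $\reg I_X^{(s)}=2s$ for every $s\ge1$.
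\end{example}

\end{document}
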